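\documentclass[a4paper,reprint,onecolumn,notitlepage,aip,nofootinbib]{revtex4-1}
\usepackage[left=1.5cm,right=1.5cm,top=1cm,bottom=1.5cm,includeheadfoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks=true]{hyperref}
\bibpunct{[}{]}{,}{n}{}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\affspace}{\mathscr{X}}
\newcommand{\vrepset}{\mathscr{X}_{>0}}
\newcommand{\potspace}{\mathscr{V}}
\newcommand{\range}{\mathscr{R}}
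\newcommand{\DMset}{\mathscr{D}}
\newcommand{\FDM}{F^\beta_{\mathrm{DM}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\texorpdfstring{$v$}{v}-representability on a torus of any dimension at elevated temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $v$-representable densities of $N$ fermions at positive temperature on a torus of arbitrary dimension $d\geq2$. For $p>d$, the potentials in $W^{-1,p}$, taken modulo constants, correspond homeomorphically to the strictly positive densities in $W^{1,p}$, and the thermal universal functional is continuously Fr\'echet differentiable on this set. This removes the restriction to one dimension from a theorem of Sutter \textit{et al.} [arXiv:2508.07784]. The pair interaction can be any square-integrable function for $d\leq3$, which includes the Coulomb interaction, and any bounded function for $d\geq4$. In three dimensions the estimates survive the limits of zero temperature and infinite volume. As a consequence, every ground-state density of an atom or molecule has an ensemble Kohn--Sham potential that is locally square integrable wherever the density is positive.
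\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Density-functional theory (DFT) describes a many-particle system by its one-particle density in place of its external potential. That a density belongs to at most one potential was found by Hohenberg and Kohn~\cite{HK} for ground states and by Mermin~\cite{Mermin} for thermal states. The question of which densities belong to a potential at all is the $v$-representability problem. It matters most for the Kohn--Sham method~\cite{KohnSham}, which presupposes that the density of an interacting system can also be produced without interaction. Lieb~\cite{Lieb} showed that the ensemble $v$-representable densities are dense, and Chayes, Chayes, and Ruskai~\cite{CCR} treated lattice systems. In the continuum, explicit answers have been confined to one dimension. Sutter \textit{et al.}~\cite{Sutter2024} represented all strictly positive $H^1$ densities on the one-dimensional torus by ground-state ensembles with potentials in $H^{-1}$, and this theory was developed further by Carvalho Corso and Laestadius~\cite{Corso,CorsoLaestadius}. A recent account describes the higher-dimensional problem as largely open~\cite[Rem.~2.25]{LLO}. On the negative side, a preprint of OpenAI~\cite{OpenAI} constructs a three-electron molecule whose ground-state density has no ensemble Kohn--Sham potential in $L^{3/2}(\R^3)+L^\infty(\R^3)$.

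At positive temperature, Eschrig~\cite{Eschrig} discussed the three-dimensional torus without identifying the representable densities. For a single particle, M\'ehats and Pinaud~\cite{MP} solved the problem on the one-dimensional torus. Duboscq and Pinaud~\cite{DP} described the one-particle constrained minimizer on $\R^d$ through a quadratic form, whose potential term is only known to be integrable against the density. The closest earlier work is that of Sutter, Penz, Ruggenthaler, van Leeuwen, and Giesbertz~\cite{Sutter2025}. They proved for $N$ interacting fermions on the one-dimensional torus that the Gibbs densities of potentials in $H^{-1}$ are exactly the strictly positive densities in $H^1$, and that the thermal universal functional is G\^ateaux differentiable precisely there. They name the dimension as the main limitation of their result and explain the obstacle. Their potential is a subgradient, so it lies in the dual of the density space. For $d\geq2$, a Sobolev space fine enough to make positivity an open condition has a dual that is too large to define Hamiltonians.

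In this work we do not take the potentials from the dual space, and we replace the subgradient argument by a continuity method. Let $\T$ be a torus of dimension $d\geq 2$. We consider $N$ spin-$\frac12$ fermions with the Hamiltonian
\begin{equation}\label{eq:H}
H_v=T+W+\sum_{j=1}^Nv(x_j),\qquad T=-\frac12\sum_{j=1}^N\Delta_j,\qquad W=\sum_{i<j}w(x_i-x_j),
\end{equation}
where $w$ is real and even and
\begin{equation}\label{eq:w}
w\in L^2(\T)\quad\text{if } d\in\{2,3\},\qquad w\in L^\infty(\T)\quad\text{if } d\geq4 .
\end{equation}
No sign or smallness condition is imposed, and the periodic Coulomb interaction in three dimensions is included. Our main result is the following.

\vspace{.75em}
\noindent\fbox{\parbox{0.98\textwidth}{\vspace{-.5em}
\begin{theorem}\label{th:main}
Let $d\geq2$, $d<p<\infty$, $N\geq1$, $0<\beta<\infty$, and let $w$ satisfy Eq.~\eqref{eq:w}. Set
\begin{subequations}
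\begin{align}
\vrepset&=\{\rho\in W^{1,p}(\T)\mid\smallint\rho=N,\ \rho(x)>0\text{ for all }x\in\T\},\label{eq:X}\\
\potspace&=W^{-1,p}(\T)/\R,\qquad W^{-1,p}(\T)=\{f+\nabla\cdot g\mid f\in L^p(\T),\ g\in L^p(\T)^d\},\label{eq:V}
\end{align}
\end{subequations}
and let $\rho_v$ be the density of the Gibbs state of $H_v$ at inverse temperature $\beta$.
\begin{enumerate}[(i)]
\item The map $[v]\mapsto\rho_v$ is a homeomorphism from $\potspace$ onto $\vrepset$. In particular, every $\rho\in\vrepset$ is uniquely $v$-representable.
\item The difference $v-\Delta\sqrt{\rho_v}/(2\sqrt{\rho_v})$ is always a bounded function. For every $d/2<r<\infty$, the map $[v]\mapsto\rho_v$ is also a bijection from $L^r(\T)/\R$ onto the strictly positive densities in $W^{2,r}(\T)$ with integral $N$.
\item The thermal universal functional $\FDM$ of Eq.~\eqref{eq:F} is continuously Fr\'echet differentiable on $\vrepset$, with derivative $-[v]$ at $\rho_v$. It is not G\^ateaux differentiable at any other point of $\affspace=\{\rho\in W^{1,p}(\T)\mid\smallint\rho=N\}$.
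\end{enumerate}
\end{theorem}
\vspace{-.5em}}}
\vspace{.75em}

For $d=1$ and $p=2$, Eqs.~\eqref{eq:X} and \eqref{eq:V} are the spaces of Ref.~\cite{Sutter2025}. For $d=3$, part (ii) matches the potentials in $L^2$, among them those of point nuclei, with the positive densities in $H^2$. Since $\vrepset$ does not depend on $w$, every interacting Gibbs density has a unique Kohn--Sham potential, and the Hartree-exchange-correlation potential is bounded.

For $d\leq3$ the central estimate is local in space and uniform as $\beta\to\infty$. It therefore also applies to ground states. By a ground-state ensemble we mean a density matrix whose range consists of ground states.

\begin{theorem}\label{th:zero}
At zero temperature the following holds.
\begin{enumerate}[(i)]
\item Let $d\in\{2,3\}$ and $w\in L^2(\T)$. A continuous, strictly positive $\rho$ with $\int\rho=N$ is the density of a ground-state ensemble of $H_v$ for some $v\in L^2(\T)$ if and only if $\rho\in H^2(\T)$.
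\item On $\R^3$, let $w$ be real and even with $|w(x)|\leq C(1+|x|^{-1})$. Let $0\leq\rho\in H^2_{\mathrm{loc}}(\R^3)$ with $\sqrt\rho\in H^1(\R^3)$ and $\int\rho=N$, and put $O=\{\rho>0\}$. Then there is a $v\in L^2_{\mathrm{loc}}(O)$ such that $H_v$ is non-negative on the smooth antisymmetric wave functions with compact support in $O^N$, and $\rho$ is the density of a ground-state ensemble of its Friedrichs extension.
\end{enumerate}
\end{theorem}

Every ground-state density of an atom or molecule satisfies the hypotheses of part (ii), see Remark~\ref{rem:molecule}, and the choice $w=0$ then gives a Kohn--Sham potential. There is no conflict with Ref.~\cite{OpenAI}, because we make no claim about $v$ at infinity or at zeros of $\rho$.

After fixing the setting (Section~\ref{sec:setting}), we state that every Gibbs density lies in $\vrepset$ (Section~\ref{sec:Gibbs}, with the proof in the Appendix). We then show that the Gibbs densities form an open subset of $\vrepset$ (Section~\ref{sec:open}). The main task is to prove that this subset is also closed. We derive first bounds on the potential from the density (Section~\ref{sec:bounds}) and complete the argument by two different methods, one for $d\leq3$ (Section~\ref{sec:low}) and one for bounded interactions in any dimension (Section~\ref{sec:high}). Differentiability (Section~\ref{sec:diff}) and Theorem~\ref{th:zero} (Section~\ref{sec:zero}) follow. The proof of Theorem~\ref{th:main} is assembled at the end (Section~\ref{sec:summary}).

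\begin{table}[h]
\caption{Notation}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\HS$ & antisymmetric $N$-particle Hilbert space\\
$\KS_0$, $\KS$ & Hilbert space of all variables except $x_1$, and $\KS=\ell^2(\KS_0)$\\
$\vrepset$, $\potspace$ & densities and potentials, Eqs.~\eqref{eq:X} and \eqref{eq:V}\\
$\range$ & set of all Gibbs densities $\rho_v$ with $v\in W^{-1,p}$\\
$h_v$, $h_v^{(j)}$ & the operator $-\frac12\Delta+v$, and the same operator acting on $x_j$\\
$B(a)$, $L_a$ & Bohm potential and weighted Laplacian, Eq.~\eqref{eq:BL}\\
$E_k$, $\Psi_k$, $\lambda_k$ & eigenvalues and eigenfunctions of $H_v$, and their Gibbs weights\\
$u$, $q_v$ & conditional amplitude and remainder of the potential, Eq.~\eqref{eq:u}\\
\bottomrule
\end{tabular}
\end{table}

\section{Torus setting in $d$ dimensions}\label{sec:setting}

We write $\T=\R^d/\ell\Z^d$ with $\ell\geq1$ and fix $d<p<\infty$. Densities and potentials are real. The letters $C$ and $c$ denote positive constants that may change from line to line. The Hilbert space is $\HS=(L^2(\T)\otimes\mathbb C^2)^{\wedge N}$. Fixing the first position variable turns $\Theta\in\HS$ into a function $x\mapsto\Theta(x)$ with values in $\KS_0=L^2(\T^{N-1})\otimes(\mathbb C^2)^{\otimes N}$, and the density of $\Theta$ is $\rho_\Theta(x)=N\|\Theta(x)\|_{\KS_0}^2$. Slater determinants
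\[
f_1\wedge\dots\wedge f_N=(N!)^{-1/2}\sum_\pi\sgn(\pi)\,f_{\pi(1)}\otimes\dots\otimes f_{\pi(N)}
\]
are always taken with all spins up. This spin sector is invariant under our Hamiltonians, and within it we omit the spin.

Since $p>d$, the functions in $W^{1,p}$ are H\"older continuous, and the embedding $L^{p/2}\hookrightarrow W^{-1,p}$ is compact. For every $\delta>0$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:sobolev}
\|f\psi\|_2^2\leq\delta\|\nabla\psi\|_2^2+C(\delta,\|f\|_p)\|\psi\|_2^2 .
\end{equation}
Hence for $v=f+\nabla\cdot g\in W^{-1,p}$ the form $\langle v,|\psi|^2\rangle=\int f|\psi|^2-\int g\cdot\nabla|\psi|^2$ is infinitesimally bounded relative to the kinetic energy. The same is true for $W$. By the KLMN theorem~\cite[Th.~X.17]{RS2}, the operators $h_v=-\frac12\Delta+v$ and $H_v$ are self-adjoint with form domain $H^1$, and
\begin{equation}\label{eq:formbounds}
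\pm W\leq\tfrac12T+C_w,\qquad \tfrac12T-C\leq H_v\leq2T+C,
\end{equation}
where $C$ is uniform for $v$ in bounded sets. When convenient, we let $H_v$ act on all of $L^2(\T^N)$, without the antisymmetry constraint.

For a strictly positive $a\in W^{1,p}$ and $b=\nabla\log\sqrt a$ we define
\begin{equation}\label{eq:BL}
B(a)=\frac{\Delta\sqrt a}{2\sqrt a}=\frac12\bigl(\nabla\cdot b+|b|^2\bigr)\in W^{-1,p},\qquad L_a=-\frac1{2a}\nabla\cdot a\nabla .
\end{equation}
The map $B$ is continuous. The operator $L_a$ is self-adjoint on $L^2(a\dd x)$, and by Eq.~\eqref{eq:sobolev} its domain contains $H^2$, where it acts as $-\frac12\Delta-b\cdot\nabla$. Expanding the square gives the ground-state representation
\begin{equation}\label{eq:gsr}
\langle\psi,h_{B(a)}\psi\rangle=\frac12\int|\nabla\psi-b\psi|^2=\frac12\int a\Bigl|\nabla\frac{\psi}{\sqrt a}\Bigr|^2,\qquad\text{that is,}\qquad a^{-1/2}h_{B(a)}a^{1/2}=L_a .
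\end{equation}
In particular, $\sqrt a$ is the only ground state of $h_{B(a)}$ up to a factor. Through its quadratic form, $L_a$ is also defined for measurable $a$ with positive upper and lower bounds. We will use the following classical estimates. For (i) and (ii) see Refs.~\cite{Stampacchia,Trudinger}, for (iii) see Ref.~\cite{Davies}, and for (iv) see Refs.~\cite[Ch.~7]{GM} and \cite[Ch.~8]{GT}.

\begin{theorem}\label{th:elliptic}
On a torus of dimension $n\geq2$, let $M^{-1}\leq a\leq M$ and $\|V\|_r\leq M$ with $n/2<r<\infty$. With $C$ and $\alpha>0$ depending only on $M$, $r$, and the torus, the following holds for $y\in H^1$.
\begin{enumerate}[(i)]
\item If $(L_a+V)y=f$, then $\|y\|_{C^\alpha}\leq C(\|y\|_2+\|f\|_r)$.
\item If $y\geq0$ and $(L_a+V)y\geq0$, then $\|y\|_{r/(r-1)}\leq C\inf y$. If $y\geq0$ and $(L_a+V)y=0$, then $\sup y\leq C\inf y$.
\item The semigroup $\e^{-tL_a}$ preserves positivity and constants, and $\|\e^{-tL_a}\|_{2\to\infty}\leq Ct^{-n/4}$ for $0<t\leq1$.
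\item If $a$ is H\"older continuous and $\nabla\cdot a\nabla y=f$, then $\|y\|_{W^{1,s}}\leq C(\|y\|_2+\|f\|_{W^{-1,s}})$ for $2\leq s<\infty$ and $\|y\|_{C^1}\leq C(\|y\|_2+\|f\|_\infty)$. Here $C$ also depends on $s$ and on the H\"older exponent and norm of $a$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ground}
For $v\in W^{-1,p}$, the operator $h_v$ has a strictly positive normalized ground state $\phi\in W^{1,p}$. If $\epsilon$ is its energy, then $v=\epsilon+B(\phi^2)$. The quantities $|\epsilon|$, $\|\phi\|_{W^{1,p}}$, and $\|1/\phi\|_\infty$ are bounded for $v$ in bounded sets.
\end{lemma}
\begin{proof}
The form bound gives a ground state $\phi\geq0$ and a bound on $|\epsilon|$. Let $\bar v$ be the mean of $v$, let $\theta\in W^{1,p}$ be the mean-zero solution of $\frac12\Delta\theta=v-\bar v$, and put $a=\e^{2\theta}$. Then $v=B(a)+V$ with $V=\bar v-\frac12|\nabla\theta|^2\in L^{p/2}$, so $y=\phi/\sqrt a$ solves $(L_a+V-\epsilon)y=0$. Theorem~\ref{th:elliptic}(ii) bounds $y$ above and below. Hence $\nabla\cdot a\nabla y$ is bounded in $L^{p/2}\subset W^{-1,p}$, and Theorem~\ref{th:elliptic}(iv) bounds $y$ in $W^{1,p}$. Testing the eigenvalue equation with $f/\phi$ for smooth $f$ gives $v=\epsilon+B(\phi^2)$.
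\end{proof}

\section{Helmholtz free energy and Gibbs state}\label{sec:Gibbs}

Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H_v$ on $\HS$, with orthonormal eigenfunctions $\Psi_k$. By Eq.~\eqref{eq:formbounds} and the min-max principle, $Z(v)=\Tr\e^{-\beta H_v}$ is finite. The Gibbs state $\Gamma_v=\e^{-\beta H_v}/Z(v)$ has the eigenvalues $\lambda_k=\e^{-\beta E_k}/Z(v)$, and for every $m$ the moment $\sum_k\lambda_k(1+|E_k|)^m$ is bounded for $v$ in bounded sets.

Let $\DMset$ be the set of density matrices on $\HS$ with finite kinetic energy. They have finite entropy because $\Tr\e^{-T}<\infty$. The Helmholtz free energy and the thermal universal functional are
\begin{equation}\label{eq:F}
\Omega_v^\beta(\Gamma)=\Tr\{\Gamma(H_v+\beta^{-1}\log\Gamma)\},\qquad
\FDM(\rho)=\inf_{\Gamma\in\DMset,\ \Gamma\mapsto\rho}\Omega^\beta_0(\Gamma),
\end{equation}
with $\inf\emptyset=\infty$. Put $\Omega^\beta(v)=-\beta^{-1}\log Z(v)$. The relative entropy of $\Gamma$ with respect to $\Gamma_v$ equals $\beta(\Omega^\beta_v(\Gamma)-\Omega^\beta(v))$, and by Pinsker's inequality it is at least $\frac12\|\Gamma-\Gamma_v\|_1^2$~\cite{OP}. This has two consequences. The first is
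\begin{equation}\label{eq:variational}
\FDM(\rho)+\langle v,\rho\rangle\geq\Omega^\beta(v)=\FDM(\rho_v)+\langle v,\rho_v\rangle,\qquad \FDM(\rho_v)=\Omega_0^\beta(\Gamma_v).
\end{equation}
The second is obtained by adding the two relative entropies of a pair of Gibbs states,
\begin{equation}\label{eq:pinsker}
\|\Gamma_v-\Gamma_{v'}\|_1^2\leq\beta\langle v-v',\rho_{v'}-\rho_v\rangle .
\end{equation}
The next two statements are well known~\cite{Harriman,Lieb,Mermin}. We include the short proofs because we need to track the constants.

\begin{lemma}\label{lem:Fbound}
Every $\rho\geq0$ with $\sqrt\rho\in H^1$ and $\int\rho=N$ is the density of a Slater determinant in $H^1$, and $\FDM(\rho)\leq C(1+\|\nabla\sqrt\rho\|_2^2)$, where $C$ depends only on $N$ and $C_w$.
\end{lemma}
\begin{proof}
Let $s$ be the first Cartesian coordinate, $\bar\rho(s)$ the marginal of $\rho$, and $\theta(s)=N^{-1}\int_0^s\bar\rho$. The orbitals $\sqrt{\rho/N}\,\e^{2\pi\mathrm ik\theta(s)}$, $k=1,\dots,N$, are periodic and orthonormal. Their determinant has density $\rho$, entropy zero, and kinetic energy at most $\frac12\|\nabla\sqrt\rho\|_2^2+C\int\bar\rho^3$. Now use $\int\bar\rho^3\leq N\|\bar\rho\|_\infty^2$, the bound $\|\bar\rho\|_\infty\leq N+2\sqrt N\|\nabla\sqrt\rho\|_2$, and Eq.~\eqref{eq:formbounds}.
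\end{proof}

\begin{proposition}\label{prop:Mermin}
If $\rho_v=\rho_{v'}$, then $v-v'$ is constant.
\end{proposition}
\begin{proof}
Eq.~\eqref{eq:pinsker} gives $\Gamma_v=\Gamma_{v'}$, so $H_v$ and $H_{v'}$ differ by a constant. By Lemma~\ref{lem:Fbound}, the pairing $\langle v-v',\rho\rangle$ then takes the same value for all smooth $\rho>0$ with integral $N$.
\end{proof}

We collect all eigenfunctions into one function with values in $\KS=\ell^2(\KS_0)$, whose norm we denote by $|\cdot|$, and define
\begin{equation}\label{eq:u}
\Psi(x)=\bigl(\sqrt{N\lambda_k}\,\Psi_k(x)\bigr)_{k\geq1},\qquad u=\frac{\Psi}{\sqrt{\rho_v}},\qquad q_v=v-B(\rho_v).
\end{equation}
Since $|\Psi|^2=\rho_v$, the function $u$ maps $\T$ into the unit sphere of $\KS$. It is the thermal version of the conditional amplitude of Hunter~\cite{Hunter}. The definitions are justified by the following proposition, which is proved in the Appendix.

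\begin{proposition}\label{prop:regularity}
Let $v\in W^{-1,p}$. Then $\rho_v\in\vrepset$, $q_v\in L^\infty$, and $u\in H^2(\T;\KS)\cap W^{1,\infty}(\T;\KS)$. For $v$ in a bounded set we have $\|\Psi_k\|_\infty\leq C(1+|E_k|)^{dN/4}$ and $\|\rho_v\|_{W^{1,p}}\leq C$. If in addition $\rho_v\geq c$, then $\|q_v\|_\infty\leq C$.
\end{proposition}

\section{Openness of the set of $v$-representable densities}\label{sec:open}

We now know that $\range=\{\rho_v\mid v\in W^{-1,p}\}$ is a subset of $\vrepset$. To see that it is open we use Schauder's theorem on the invariance of domain~\cite[Sec.~8]{Deimling}. It states that if $K$ is a continuous map from an open subset of a Banach space into a compact subset of that space, and if $\mathrm{Id}-K$ is injective, then $\mathrm{Id}-K$ is an open map.

\begin{theorem}\label{th:open}
The set $\range$ is open in $\vrepset$, and $[v]\mapsto\rho_v$ is a homeomorphism from $\potspace$ onto $\range$.
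\end{theorem}
\begin{proof}
Let $v_n\to v$ in $W^{-1,p}$. The densities $\rho_n=\rho_{v_n}$ are bounded in $W^{1,p}$, so Eq.~\eqref{eq:pinsker} gives $\rho_n\to\rho_v$ in $L^1$ and hence uniformly. Therefore $\rho_n\geq c$, and $q_{v_n}$ is bounded in $L^\infty$. The functions $\theta_n=\log\sqrt{\rho_n}$ satisfy
\[
\Delta\theta_n=2v_n-2q_{v_n}-|\nabla\theta_n|^2 .
\]
The last two terms are bounded in $L^{p/2}$, so the right-hand side is precompact in $W^{-1,p}$. Thus $\theta_n$ is precompact in $W^{1,p}$, and $\rho_n\to\rho_v$ in $W^{1,p}$.

It follows that $K[v]=[q_v]$ defines a continuous map on $\potspace$. Around each point there is a ball on which $\rho_v\geq c$, and by Proposition~\ref{prop:regularity} this ball is mapped by $K$ into a compact set. Furthermore, $(\mathrm{Id}-K)[v]=[B(\rho_v)]$. The map $\rho\mapsto[B(\rho)]$ is injective on $\vrepset$, because $\sqrt\rho$ is the unique ground state of $h_{B(\rho)}$. By Proposition~\ref{prop:Mermin}, $\mathrm{Id}-K$ is then injective as well. Hence it is a homeomorphism onto an open set $\mathscr O\subset\potspace$. We conclude that $\range=\{\rho\in\vrepset\mid[B(\rho)]\in\mathscr O\}$ is open and that the inverse map $\rho\mapsto(\mathrm{Id}-K)^{-1}[B(\rho)]$ is continuous.
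\end{proof}

As $\vrepset$ is convex and $\range$ is not empty, $\range=\vrepset$ will follow once $\range$ is shown to be closed in $\vrepset$.

\section{Bounds in terms of the density}\label{sec:bounds}

The constants in Proposition~\ref{prop:regularity} depend on the norm of $v$. For closedness we need constants that depend only on the density. From here on, except in the Appendix, we choose the representative of $[v]$ with
\begin{equation}\label{eq:gauge}
Z(v)=1,\qquad\text{so that}\qquad\Omega^\beta(v)=0,\quad\lambda_k=\e^{-\beta E_k},\quad H_v\geq0\text{ on }\HS .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\beta\geq\beta_0>0$ and let $\rho=\rho_v$ lie in a fixed compact subset of $\vrepset$. With constants independent of $v$ and $\beta$,
\begin{enumerate}[(i)]
\item $\Tr\{T\Gamma_v\}\leq C$,
\item $\lambda_k\leq Ck^{-1-2/(dN)}$, and $\sum_k\lambda_kE_k^m\leq C_m\beta^{-m}$ for every $m\geq0$,
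\item $\langle f,h_vf\rangle\leq C_f$ for every smooth real function $f$,
\item $h_v\geq-\Lambda$ for a constant $\Lambda\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Eqs.~\eqref{eq:formbounds} and \eqref{eq:variational}, together with the Gibbs variational principle for $T/4$, give
\begin{equation}\label{eq:Flower}
\FDM(\rho)\geq\tfrac14\Tr\{T\Gamma_v\}-C_w-\beta^{-1}\log\Tr\e^{-\beta T/4}.
\end{equation}
The left-hand side is bounded above by Lemma~\ref{lem:Fbound}.

(ii) The lowest $k$ eigenvalues of $1+T$ add up to at least $ck^{1+2/(dN)}$. Since the $\lambda_j$ decrease,
\[
c\lambda_kk^{1+2/(dN)}\leq\lambda_k\sum_{j\leq k}\langle\Psi_j,(1+T)\Psi_j\rangle\leq1+\Tr\{T\Gamma_v\}.
\]
The moment bound follows from $\beta E_k=-\log\lambda_k$.

(iii) Let $\|f\|_2=1$, choose $\delta>0$ with $\delta f^2\leq\rho/2$, and put $\rho'=(\rho-\delta f^2)/(1-\delta/N)$. This density satisfies $\|\nabla\sqrt{\rho'}\|_2^2\leq C(\|\nabla\sqrt\rho\|_2^2+\delta\|\nabla f\|_2^2)$. From $\FDM(\rho')+\langle v,\rho'\rangle\geq0=\FDM(\rho)+\langle v,\rho\rangle$ we obtain
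\[
\delta\langle v,f^2\rangle\leq(1-\delta/N)\FDM(\rho')-\FDM(\rho).
\]
Lemma~\ref{lem:Fbound} and Eq.~\eqref{eq:Flower} bound the right-hand side.

(iv) Fix two disjoint closed balls $D_1,D_2$ and smooth functions with $\chi_1^2+\chi_2^2=1$ and $\chi_i=0$ on $D_i$. For the ground state $\phi$ of $h_v$, with energy $\epsilon$, the IMS localization formula reads
\[
\sum_i\langle\chi_i\phi,h_v\chi_i\phi\rangle=\epsilon+\frac12\sum_i\int|\nabla\chi_i|^2\phi^2 .
\]
So for one index $i$ the function $f_1=\chi_i\phi/\|\chi_i\phi\|_2$ has $\langle f_1,h_vf_1\rangle\leq\epsilon+C$. Take fixed smooth, real, normalized functions $f_2,\dots,f_N$ with disjoint supports in $D_i$, and let $\Theta=f_1\wedge\dots\wedge f_N$. There are no exchange terms, and each direct term is at most $\max_{j\geq2}\||w|*f_j^2\|_\infty$. By (iii) we get $0\leq\langle\Theta,H_v\Theta\rangle\leq\epsilon+C$.
\end{proof}

Next we express $q=q_v$ through the conditional amplitude. We treat $\KS$ as a real Hilbert space with the inner product $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. Put $b=\nabla\log\sqrt\rho$ and $g=\rho^{-1/2}h_v^{(1)}\Psi$. By Eq.~\eqref{eq:gsr} and Proposition~\ref{prop:regularity}, $g$ lies in $L^2(\T;\KS)$ and
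\[
-\tfrac12\Delta u-b\cdot\nabla u+qu=g .
\]
Differentiating $|u|^2=1$ gives $(u,\partial_iu)=0$ and $(u,\partial_i\partial_ju)=-(\partial_iu,\partial_ju)$. With $g^\perp=g-(u,g)u$, the components of the equation parallel and orthogonal to $u$ are therefore
\begin{subequations}
\begin{align}
q&=(u,g)-\tfrac12|\nabla u|^2,\label{eq:q}\\
\Delta u+|\nabla u|^2u&=-2(b\cdot\nabla u+g^\perp).\label{eq:harmonic}
\end{align}
\end{subequations}
Eq.~\eqref{eq:q} is the thermal form of a familiar decomposition of the potential~\cite{LPS,BBS}. For one particle it appears in Ref.~\cite{DP}, together with a counterpart of Lemma~\ref{lem:apriori}(iv). The left-hand side of Eq.~\eqref{eq:harmonic} is the expression whose vanishing defines harmonic maps into a sphere. So far we control $|\nabla u|^2$ only in $L^1$, through
\begin{equation}\label{eq:gradu}
\int\rho|\nabla u|^2\leq\int|\nabla\Psi|^2=2\Tr\{T\Gamma_v\}.
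\end{equation}

\section{Closedness in two and three dimensions}\label{sec:low}

By Eq.~\eqref{eq:q}, a concentration of $|\nabla u|^2$ creates a deep well in the potential, and the lower bound $h_v\geq-\Lambda$ limits such wells. We make this quantitative by testing $h_v$ with $|\nabla u|$ and comparing the result with the integrated Bochner identity. This device is due to Schoen and Uhlenbeck~\cite{SU} in the regularity theory of sphere-valued harmonic maps. Karpukhin and Stern~\cite{KarpukhinStern} used it in eigenvalue optimization, see also Vinokurov~\cite{Vinokurov}.

\begin{lemma}\label{lem:Bochner}
If $h_v\geq-\Lambda$ with $\Lambda\geq0$, then for every smooth real function $\eta$,
\begin{equation}
\|\eta\nabla^2u\|_2+\|\eta q\|_2\leq C\bigl(\|\nabla u\|_{L^2(\supp\eta)}+\|\eta g\|_2\bigr),
\end{equation}
where $C$ depends only on $d$, $p$, $\eta$, $\Lambda$, and an upper bound for $\|b\|_{L^p(\supp\eta)}$.
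\end{lemma}
\begin{proof}
The quantities
\[
X=\int\eta^2|\nabla u|^4,\qquad Y=\int\eta^2|\nabla^2u|^2,\qquad R^2=\int\bigl(\eta^2+|\nabla\eta|^2+\eta^2|b|^2\bigr)|\nabla u|^2+\int\eta^2|g|^2
\]
are finite by Proposition~\ref{prop:regularity}. Split $\partial_i\partial_ju$ into its components parallel and orthogonal to $u$. The parallel components form a $d\times d$ matrix with trace $-|\nabla u|^2$, so their squares add up to at least $|\nabla u|^4/d$. Only the orthogonal components enter the identity $|\nabla u|\,\partial_j|\nabla u|=\sum_i(\partial_iu,\partial_i\partial_ju)$, so their squares add up to at least $|\nabla|\nabla u||^2$. Hence
\begin{equation}\label{eq:Kato}
|\nabla^2u|^2\geq\bigl|\nabla|\nabla u|\bigr|^2+d^{-1}|\nabla u|^4,\qquad\text{and in particular}\qquad X\leq d\,Y .
\end{equation}
Two integrations by parts give $Y\leq\int\eta^2|\Delta u|^2+CR\sqrt Y$. The right-hand side of Eq.~\eqref{eq:harmonic} is orthogonal to $u$, so $|\Delta u|^2=|\nabla u|^4+4|b\cdot\nabla u+g^\perp|^2$. Thus
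\begin{equation}\label{eq:YX}
Y\leq X+C(R\sqrt Y+R^2).
\end{equation}
Now insert $f=\eta|\nabla u|\in H^1$ into $\langle f,h_vf\rangle\geq-\Lambda\|f\|_2^2$. With Eqs.~\eqref{eq:gsr} and \eqref{eq:q} this becomes
\[
X\leq\int|\nabla f-bf|^2+2\int(|g|+\Lambda)f^2 .
\]
Here $\nabla f-bf=\eta\nabla|\nabla u|+(\nabla\eta-\eta b)|\nabla u|$ and $\int|g|f^2\leq R\sqrt X$. Using Eq.~\eqref{eq:Kato} we find
\[
X\leq\int\eta^2\bigl|\nabla|\nabla u|\bigr|^2+C(R\sqrt Y+R^2)\leq Y-X/d+C(R\sqrt Y+R^2).
\]
Adding Eq.~\eqref{eq:YX} leaves $X/d\leq C(R\sqrt Y+R^2)$. Putting this back into Eq.~\eqref{eq:YX} yields $Y\leq CR^2$. The term of $R^2$ that contains $b$ is estimated with Eq.~\eqref{eq:sobolev},
\[
\|bf\|_2^2\leq2\delta Y+C_\delta\|\nabla u\|^2_{L^2(\supp\eta)},
\]
and the multiple of $Y$ is absorbed for small $\delta$. This bounds $Y$ as claimed. Finally, $\|\eta q\|_2\leq\|\eta g\|_2+\frac12\sqrt X$ by Eq.~\eqref{eq:q}.
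\end{proof}

\begin{proposition}\label{prop:L2}
Let $d\in\{2,3\}$. Under the assumptions of Lemma~\ref{lem:apriori} we have $\|q_v\|_2\leq C$, uniformly in $v$ and $\beta$.
\end{proposition}
\begin{proof}
The operators $h_v^{(j)}+\Lambda$ are non-negative and commute, and their sum is $H_v-W+N\Lambda$. Also $W\Psi_k\in L^2$, because $\Psi_k$ is bounded. The joint spectral theorem gives $\|(h_v^{(1)}+\Lambda)\Psi_k\|\leq E_k+N\Lambda+\|W\Psi_k\|$, and so
\begin{equation}\label{eq:g}
\int\rho|g|^2\leq C_N\Bigl(\Lambda^2+\sum_k\lambda_kE_k^2+\sum_k\lambda_k\|W\Psi_k\|^2\Bigr).
\end{equation}
The last sum vanishes for $N=1$. Otherwise, by antisymmetry, it is at most $C\|\rho\|_\infty\|w(x_1-x_2)u\|_2^2$. For $d\leq3$ and any $\delta>0$ we have $\|f\|_\infty^2\leq\delta\|\nabla^2f\|_2^2+C_\delta\|f\|_2^2$. We apply this in the variable $x_1$ and then sum and integrate over all other variables. Since $w\in L^2$ and $|u|=1$, Lemma~\ref{lem:apriori} leads to $\|g\|_2^2\leq C\delta\|\nabla^2u\|_2^2+C_\delta$. The claim follows from Lemma~\ref{lem:Bochner} with $\eta=1$ and Eq.~\eqref{eq:gradu} if $\delta$ is small enough.
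\end{proof}

\begin{theorem}\label{th:closed-low}
For $d\in\{2,3\}$ we have $\range=\vrepset$.
\end{theorem}
\begin{proof}
Let $\rho_n=\rho_{v_n}\to\rho$ in $\vrepset$, and put $p_0=\min\{p,4\}>d$. The embedding $L^2\hookrightarrow W^{-1,p_0}$ is compact. By Proposition~\ref{prop:L2}, a subsequence of $v_n=B(\rho_n)+q_{v_n}$ converges in $W^{-1,p_0}$ to some $v$. Theorem~\ref{th:open} and Proposition~\ref{prop:regularity}, used with the exponent $p_0$, give $\rho=\rho_v$ and $q_v\in L^\infty$. Hence $v=B(\rho)+q_v\in W^{-1,p}$ and $\rho\in\range$. So $\range$ is closed as well as open.
\end{proof}

\section{Closedness in any dimension}\label{sec:high}

For $d\geq4$, a bound in $L^2$ no longer gives compactness in any $W^{-1,p}$ with $p>d$. We are guided by another fact about harmonic maps, namely that they are regular in every dimension if their image lies in a compact part of an open hemisphere~\cite{HKW}. The counterpart here is an upper bound on the lowest one-particle orbital $\phi$. Without interaction this orbital is occupied, so $\phi^2\leq C\rho$. With interaction we have to rule out that $\phi$ is large while $\rho$ stays bounded through fermionic cancellations.

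In this section $d\geq2$ is arbitrary, $\beta$ is fixed, and $w$ is bounded. Adding a constant to $w$ does not change any Gibbs state, so we assume $0\leq W\leq\omega$ for a constant $\omega$. Let $\rho_n=\rho_{v_n}\to\rho$ in $\vrepset$, with the normalization~\eqref{eq:gauge}. We denote by $\epsilon_{n,1}\leq\epsilon_{n,2}\leq\dots$ the eigenvalues of $h_n=h_{v_n}$, and by $\phi_{n,j}$ real orthonormal eigenfunctions with $\phi_n=\phi_{n,1}>0$. We first construct a limiting operator, not yet knowing that it comes from a potential.

\begin{lemma}\label{lem:limit}
Along a subsequence, $\epsilon_{n,j}\to\epsilon_j$ and $\phi_{n,j}\to\phi_j$ in $L^2$ for all $j$, where $\epsilon_j\to\infty$ and the $\phi_j$ form an orthonormal basis. Put
\[
h=\sum_j\epsilon_j|\phi_j\rangle\langle\phi_j|,\qquad H=\sum_{j=1}^Nh^{(j)}+W,\qquad S_t=\e^{-t(h-\epsilon_1)},\qquad\phi=\phi_1 .
\]
\begin{enumerate}[(i)]
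\item On $\HS$, the operator $\e^{-\beta H}$ is a density matrix with density $\rho$ and eigenvalues $\lambda_k\leq Ck^{-1-2/(dN)}$.
\item The semigroup $S_t$ preserves positivity, $\phi\geq c$, and $\int_0^1S_tf\dd t\leq C\|f\|_d\,\phi$ for all $0\leq f\in L^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:apriori}(iii), (iv) and the min-max principle give $|\epsilon_{n,j}|\leq C_j$. Suppose $\epsilon_{n,j}\leq E$. Form a Slater determinant $\Theta$ from $\phi_{n,j}$ and $N-1$ other orbitals among the lowest $N$. Then $\langle\Theta,H_{v_n}\Theta\rangle\leq E+C$. If $\Pi$ is the spectral projection of $H_{v_n}$ for $[0,M]$, then $\Pi\leq\e^{\beta M}\Gamma_{v_n}$ on $\HS$, and so
\[
\|\Theta-\Pi\Theta\|^2\leq(E+C)/M,\qquad\langle\Pi\Theta,T\Pi\Theta\rangle\leq C\e^{\beta M}.
\]
Contracting with the other $N-1$ orbitals shows that $\phi_{n,j}$ lies within $L^2$ distance $C_EM^{-1/2}$ of a bounded subset of $H^1$ that depends only on $M$. Thus all eigenfunctions with $\epsilon_{n,j}\leq E$ lie in one compact subset of $L^2$. A diagonal argument gives the convergence. A compact set contains no infinite orthonormal system, so $\epsilon_j\to\infty$. For smooth real $f$, Lemma~\ref{lem:apriori}(iii) gives
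\[
\|f\|_2^2-\sum_{j<J}\langle\phi_{n,j},f\rangle^2\leq\frac{C_f}{\epsilon_{n,J}+\Lambda+1}.
\]
Letting first $n$ and then $J$ tend to infinity proves completeness.

(i) We now have $\e^{-th_n}\to\e^{-th}$ in norm for $t>0$, and the resolvents converge likewise. Taking tensor powers and using the Dyson series in $W$ gives $\Gamma_{v_n}\to\e^{-\beta H}$ in norm. The summable bound of Lemma~\ref{lem:apriori}(ii) passes to the limit and upgrades this to convergence in trace norm.

(ii) Preservation of positivity passes to the limit. For the other two claims, fix $n$ and use Eq.~\eqref{eq:q} with $h_n^{(1)}\Psi_k=(E_k-W-\sum_{j\geq2}h_n^{(j)})\Psi_k$. Since $W\geq0$ and $h_n\geq-\Lambda$,
\[
q_{v_n}\leq Q:=N\Lambda+\rho_n^{-1}\sum_k\lambda_kE_k\rho_{\Psi_k}.
\]
For each $n$ the function $Q\geq0$ is bounded, by Proposition~\ref{prop:regularity}. Jensen's inequality gives $\int\rho_n(Q-N\Lambda)^d\leq N\sum_k\lambda_kE_k^d$, so $\|Q\|_d\leq C$ uniformly in $n$. Consider the resolvents
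\[
G=(h_n+\Lambda+1)^{-1},\qquad G'=(h_{B(\rho_n)}+Q+\Lambda+1)^{-1}.
\]
Both preserve positivity, and $G=PG'$ with the positivity preserving operator $P=1+G(Q-q_{v_n})$. For $0\leq f\in L^d$, the function $y=\rho_n^{-1/2}G'f\geq0$ solves $(L_{\rho_n}+Q+\Lambda+1)y=\rho_n^{-1/2}f$ and satisfies $\|y\|_2\leq C\|f\|_2$. Integrating the equation against $\rho_n$ gives $\|f\|_1\leq C\|y\|_{d/(d-1)}$. Theorem~\ref{th:elliptic}(i), (ii) with $r=d$ now yield
\[
c\|f\|_1\leq G'f\leq C\|f\|_d .
\]
Since $\|\phi_n\|_1\to\|\phi\|_1>0$, we obtain $\phi_n\geq G\phi_n\geq G'\phi_n\geq c$. Consequently $G'f\leq C\|f\|_d\,G'\phi_n$, and applying $P$ gives $Gf\leq C\|f\|_d\,\phi_n$. Both bounds pass to the limit, and $\int_0^1S_tf\dd t\leq C(h+\Lambda+1)^{-1}f$.
\end{proof}

We extend $S_t$ to non-negative measurable functions by monotone convergence. Note that $S_t\phi=\phi$. For $\operatorname{Re}z\geq0$, let $\SG_z=\e^{-z(H-N\epsilon_1)}$, which is a contraction on $L^2(\T^N)$. The Trotter formula gives
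\begin{equation}\label{eq:domination}
\e^{-t\omega}S_t^{\otimes N}f\leq\SG_tf\leq S_t^{\otimes N}f\qquad\text{for } f\geq0,\ t\geq0.
\end{equation}
For a unit vector $\Theta\in\HS$ we have $\e^{-\beta H/2}|\Theta\rangle\langle\Theta|\e^{-\beta H/2}\leq\e^{-\beta H}$. Comparing densities and using that $\rho$ is bounded, we get
\begin{equation}\label{eq:key}
\operatorname*{ess\,sup}_x\|(\SG_z\Theta)(x)\|_{\KS_0}\leq C\|\Theta\|\qquad\text{for antisymmetric }\Theta\text{ and }\operatorname{Re}z\geq\beta/2 .
\end{equation}
The next lemma turns this many-particle bound into a one-particle bound, of the type called intrinsic ultracontractivity by Davies and Simon~\cite{DS}. If it failed, we could prepare $N$ particles that are nearly distinguishable, and then no cancellation could occur.

\begin{lemma}\label{lem:IU}
For $t\geq\beta$ and $f\geq0$ we have $S_tf\leq C\langle\phi,f\rangle\phi$. In particular, $|\phi_j|\leq C_j\phi$ for every $j$.
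\end{lemma}
\begin{proof}
It suffices to show $\|S_{\beta/2}f\|_2\leq C\langle\phi,f\rangle$ for $0\leq f\in L^2$. Indeed, this gives $\langle f',S_\beta f\rangle\leq C\langle\phi,f'\rangle\langle\phi,f\rangle$ for all $f'\geq0$, which is the claim for $t=\beta$, and we can then apply $S_{t-\beta}$.

Assume the contrary. Then there are $0\leq f^{(m)}\in L^2$ with $\|S_{\beta/2}f^{(m)}\|_2=1$ and $\langle\phi,f^{(m)}\rangle=\langle\phi,S_{\beta/2}f^{(m)}\rangle\to0$. As $\phi\geq c$, both $f^{(m)}$ and $S_{\beta/2}f^{(m)}$ tend to zero in $L^1$. In particular, $S_{\beta/2}f^{(m)}$ tends to zero weakly in $L^2$. We can therefore select $f_2,\dots,f_N$ from the sequence such that, with $f_1=f^{(m)}$ and all large $m$,
\[
\langle f_i,S_\beta f_i\rangle=1,\qquad 0\leq\langle f_i,S_\beta f_j\rangle\leq\frac{\e^{-\beta\omega}}{2N!}\quad(i\neq j).
\]
Let $\Theta=f_1\wedge\dots\wedge f_N$. We use the lower bound in Eq.~\eqref{eq:domination} for the identity permutation and the upper bound for all others,
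\[
\|\SG_{\beta/2}\Theta\|^2=\sum_\pi\sgn(\pi)\bigl\langle f_1\otimes\dots\otimes f_N,\SG_\beta\,f_{\pi(1)}\otimes\dots\otimes f_{\pi(N)}\bigr\rangle\geq\tfrac12\e^{-\beta\omega}.
\]
On the other hand, for every antisymmetric unit vector $\Theta'$, Eq.~\eqref{eq:key} gives
\[
|\langle\Theta',\SG_{\beta/2}\Theta\rangle|=\sqrt{N!}\,|\langle\SG_{\beta/2}\Theta',f_1\otimes\dots\otimes f_N\rangle|\leq C\|f_1\|_1\prod_{j\geq2}\|f_j\|_2 .
\]
The right-hand side tends to zero as $m\to\infty$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounded}
The function $\phi$ is bounded.
\end{lemma}
\begin{proof}
Let $\Xi=\phi_1\wedge\dots\wedge\phi_N$, $\xi=\phi_2\otimes\dots\otimes\phi_N$, and $\Phi=\phi^{\otimes N}$. Define
\[
\psi_z(x)=\sqrt{N!}\,\langle\xi,(\SG_z\Xi)(x)\rangle_{\KS_0},
\]
which is holomorphic in $\operatorname{Re}z>0$ with values in $L^2(\T)$ and satisfies $\psi_0=\phi$. We show that $\psi_z$ is comparable to $\phi$ for small real $z$, and then connect this with Eq.~\eqref{eq:key} by complex interpolation.

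\emph{Step 1: small times.} By Lemma~\ref{lem:IU}, $|\Xi|\leq C\Phi$ pointwise. Eq.~\eqref{eq:domination} then gives
\[
|\SG_t\Xi-S_t^{\otimes N}\Xi|\leq(1-\e^{-t\omega})S_t^{\otimes N}|\Xi|\leq Ct\Phi .
\]
Since $\Xi$ is an eigenfunction of $S_t^{\otimes N}$, it follows that $|\psi_t-\phi|\leq Ct\phi$. We fix $0<\tau<\min\{1,\beta\}/2$ such that
\begin{equation}\label{eq:small}
\psi_t\geq\phi/2\qquad\text{for }0\leq t\leq3\tau .
\end{equation}
Split $\Xi$ at the spectral value $M\geq0$ of $H-N\epsilon_1$. By Eq.~\eqref{eq:key}, this writes $\psi_\tau$ as the sum of a function bounded by $C\e^{\beta M/2}$ and a function of $L^2$ norm at most $C\e^{-\tau M}$. On the set where $\phi\geq R:=4C\e^{\beta M/2}$, the second function is at least $\phi/4$. Hence $\int_{\{\phi\geq R\}}\phi^2\leq CR^{-4\tau/\beta}$ for all large $R$, and therefore
\begin{equation}\label{eq:delta0}
\int\phi^{2+\delta_0}<\infty,\qquad\delta_0=2\tau/\beta .
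\end{equation}

\emph{Step 2: interpolation.} Put $\bar S=\int_\tau^{2\tau}S_t\dd t$. We claim that for every $\delta\in(0,\delta_0]$ there are $\delta'\in(0,\delta_0]$ and $C$ such that
\begin{equation}\label{eq:gain}
\phi^{1+\delta'}\leq C\,\bar S\phi^{1+\delta}.
\end{equation}
Let $s=d(1+1/\delta)>2$. The semigroup $\Phi^{-1}\SG_t\Phi$ is self-adjoint on $L^2(\Phi^2)$. By Eq.~\eqref{eq:domination} it preserves positivity and contracts $L^\infty$. By Stein's interpolation theorem, such a semigroup consists of contractions on $L^s(\Phi^2)$ for all complex times with $|\arg z|<\pi/s$~\cite[Sec.~1.4]{Davies}. We apply this to the bounded function $\Xi/\Phi$ and use Jensen's inequality in the variables $x_2,\dots,x_N$. For $\gamma_z(x)=\|(\SG_z\Xi)(x)\|_{\KS_0}$ the result is
\[
c\int(\gamma_z/\phi)^s\leq\int(\gamma_z/\phi)^s\phi^2\leq C\qquad\text{for }|\arg z|<\pi/s .
\]
Distinguishing the cases $\gamma_z/\phi\leq\phi^\delta$ and $\gamma_z/\phi>\phi^\delta$ shows that $\gamma_z\leq\phi^{1+\delta}+(\gamma_z/\phi)^{1+1/\delta}$. The last term is bounded in $L^d$. By Lemma~\ref{lem:limit}(ii) and $\tau\phi=\bar S\phi\leq C\bar S\phi^{1+\delta}$,
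\begin{equation}\label{eq:sector}
\bar S\gamma_z\leq\bar S\phi^{1+\delta}+C\phi\leq C\,\bar S\phi^{1+\delta}.
\end{equation}
The right-hand side is integrable, since $\langle\phi,\bar S\phi^{1+\delta}\rangle=\tau\int\phi^{2+\delta}<\infty$. Now take a bounded $f\geq0$ with $\int f=1$ and consider
\[
J(z)=\int_\tau^{2\tau}\langle f,\psi_{t+z}\rangle\dd t=\sqrt{N!}\int_\tau^{2\tau}\langle\SG_t(f\otimes\xi),\SG_z\Xi\rangle\dd t
\]
on the closed triangle $|\arg z|\leq\pi/(2s)$, $\operatorname{Re}z\leq\beta/2$. This function is holomorphic in a neighborhood of the triangle. By Eqs.~\eqref{eq:domination} and \eqref{eq:sector}, it satisfies $|J(z)|\leq C\langle f,\bar S\gamma_z\rangle\leq C\langle f,\bar S\phi^{1+\delta}\rangle$ on the whole triangle. On the vertical side, Eq.~\eqref{eq:key} gives $|J(z)|\leq C$. Let $\vartheta\in(0,1)$ be the harmonic measure of that side as seen from the interior point $\tau$. Eq.~\eqref{eq:small} and the subharmonicity of $\log|J|$ give
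\[
\tfrac\tau2\langle f,\phi\rangle\leq J(\tau)\leq C\langle f,\bar S\phi^{1+\delta}\rangle^{1-\vartheta},
\]
with $C$ and $\vartheta$ independent of $f$. Taking for $f$ the normalized indicator functions of shrinking balls, we find $\phi^{1/(1-\vartheta)}\leq C\bar S\phi^{1+\delta}$ almost everywhere. Since $\phi\geq c$, this proves Eq.~\eqref{eq:gain} with $\delta'=\min\{\delta_0,\vartheta/(1-\vartheta)\}$.

\emph{Step 3: iteration.} Choose an integer $m\geq\beta/\tau$ and apply Eq.~\eqref{eq:gain} $m$ times, starting from $\delta_0$. This gives a $\delta_m>0$ with $\phi^{1+\delta_m}\leq C\bar S^m\phi^{1+\delta_0}$. The operator $\bar S^m$ involves only times $t\geq\beta$, so Lemma~\ref{lem:IU} and Eq.~\eqref{eq:delta0} yield
\[
\phi^{1+\delta_m}\leq C\phi\int\phi^{2+\delta_0}\leq C\phi .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:closed-high}
For bounded $w$ and every $d\geq2$ we have $\range=\vrepset$.
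\end{theorem}
\begin{proof}
We show that the limit $\rho$ belongs to $\range$, and begin by identifying $h$. By Lemma~\ref{lem:ground} and Eq.~\eqref{eq:gsr}, the functions $y_{n,j}=\phi_{n,j}/\phi_n$ satisfy
\begin{equation}\label{eq:weak}
\frac12\int\phi_n^2\nabla y_{n,j}\cdot\nabla f=(\epsilon_{n,j}-\epsilon_{n,1})\int\phi_n\phi_{n,j}f\qquad\text{for }f\in H^1 .
\end{equation}
The choice $f=y_{n,j}$ shows that $\phi_n\nabla y_{n,j}$ is bounded in $L^2$. Since $\phi_n\geq c$ and $\phi_n\to\phi$ in $L^2$, we get $y_{n,j}\rightharpoonup y_j=\phi_j/\phi$ in $H^1$ and $\phi_n\nabla y_{n,j}\rightharpoonup\phi\nabla y_j$ in $L^2$. So Eq.~\eqref{eq:weak} passes to the limit for smooth $f$. The limiting equation extends to all $f\in H^1$ because $\phi$ is bounded. Thus the $y_j$ are a complete set of eigenfunctions of $L_{\phi^2}$, which means $\phi^{-1}(h-\epsilon_1)\phi=L_{\phi^2}$.

It remains to prove $\phi\in W^{1,p}$. Let $E_k$ and $\Psi_k$ now denote the eigenvalues and eigenfunctions of $H$ on $\HS$, and let $\Phi=\phi^{\otimes N}$. The functions $U_k=\Psi_k/\Phi$ solve $(L_{\Phi^2}+W)U_k=(E_k-N\epsilon_1)U_k$ on $\T^N$. With a sum over spins understood,
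\[
\sigma(x):=\frac{\rho(x)}{\phi(x)^2}=N\sum_k\lambda_k\int|U_k(x,x_2,\dots,x_N)|^2\prod_{j\geq2}\phi(x_j)^2\dd x_j .
\]
Eq.~\eqref{eq:domination} and Theorem~\ref{th:elliptic}(iii) with $t=(1+E_k)^{-1}$ bound $\|U_k\|_\infty$ by a polynomial in $E_k$. By Theorem~\ref{th:elliptic}(i) the same holds for $\|U_k\|_{C^\alpha}$. All moments $\sum_k\lambda_kE_k^m$ are finite by Lemma~\ref{lem:limit}(i), so $\sigma$ is H\"older continuous. As $\sigma\geq c$, the function $\phi=\sqrt{\rho/\sigma}$ is H\"older continuous too. Now Theorem~\ref{th:elliptic}(iv) applies and bounds $\|U_k\|_{C^1}$ by a polynomial in $E_k$. Hence $\sigma\in C^1$ and $\phi\in W^{1,p}$. By Eq.~\eqref{eq:gsr}, $h=h_v$ for $v=\epsilon_1+B(\phi^2)\in W^{-1,p}$. Therefore $H=H_v$ and $\rho=\rho_v$, so $\range$ is closed as well as open.
\end{proof}

\section{Fr\'echet differentiability}\label{sec:diff}

The continuous dependence of the potential on the density gives differentiability directly.

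\begin{theorem}\label{th:diff}
The functional $\FDM$ is continuously Fr\'echet differentiable on the open set $\range\subset\affspace$, with derivative $-[v]$ at $\rho_v$. It is not G\^ateaux differentiable at any point of $\affspace\setminus\vrepset$.
\end{theorem}
\begin{proof}
For $\rho=\rho_v$ and $\rho'=\rho_{v'}$, two applications of Eq.~\eqref{eq:variational} give
\[
0\leq\FDM(\rho')-\FDM(\rho)+\langle v,\rho'-\rho\rangle\leq\langle v-v',\rho'-\rho\rangle\leq C\|[v]-[v']\|_{\potspace}\|\rho'-\rho\|_{W^{1,p}} .
\]
By Theorem~\ref{th:open}, $[v']\to[v]$ as $\rho'\to\rho$. This proves the first claim. If $\rho\in\affspace$ has $\rho(x_0)\leq0$, choose a smooth $f$ with $\int f=0$ and $f(x_0)<0$. For every $t>0$ the function $\rho+tf$ is negative on an open set, so $\FDM(\rho+tf)=\infty$.
\end{proof}

\section{Zero temperature and infinite volume}\label{sec:zero}

In this section $d\leq3$ and $p=4$, so that $H^2(\T)\subset W^{1,p}(\T)$.

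\begin{proof}[Proof of Theorem~\ref{th:zero}(i)]
Let $\rho\in H^2$ be strictly positive, so that $B(\rho)\in L^2$. For each $\beta\geq1$, Theorem~\ref{th:closed-low} provides a potential $v_\beta$, normalized by Eq.~\eqref{eq:gauge}, whose Gibbs state $\Gamma_\beta$ has density $\rho$. By Proposition~\ref{prop:L2}, the $v_\beta$ are bounded in $L^2$. The $\Gamma_\beta$ have bounded kinetic energy and are therefore precompact in trace norm. Along a sequence $\beta\to\infty$ we thus have $v_\beta\rightharpoonup v$ in $L^2$ and $\Gamma_\beta\to\Gamma$, where $\Gamma$ has density $\rho$.

For smooth $\Theta\in\HS$ we have $H_{v_\beta}\Theta\rightharpoonup H_v\Theta$ in $\HS$. Moreover, $H_{v_\beta}\geq0$ and $\|\Gamma_\beta H_{v_\beta}\Theta\|\leq\|\Theta\|\sup_{E\geq0}E\e^{-\beta E}\leq\|\Theta\|/\beta$. In the limit,
\begin{equation}\label{eq:zero}
\langle\Theta,H_v\Theta\rangle\geq0,\qquad\Gamma H_v\Theta=0 .
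\end{equation}
By the Kato--Rellich theorem~\cite[Sec.~X.2]{RS2}, $H_v$ has the domain $H^2\cap\HS$ and the smooth functions are a core. So $H_v\geq0$ and the range of $\Gamma$ lies in the kernel of $H_v$.

Conversely, let $\rho$ come from a ground-state ensemble of $H_v$ with $v\in L^2$. The normalized ground states are bounded in $H^2$. The function $\Psi$ built from the ensemble as in Eq.~\eqref{eq:u} therefore lies in $H^2(\T;\KS)\subset L^\infty(\T;\KS)\cap W^{1,4}(\T;\KS)$. The product rule gives $\rho=|\Psi|^2\in H^2$.
\end{proof}

\begin{remark}\label{rem:molecule}
The last argument also works on $\R^3$ for $v,w\in L^2+L^\infty$. Together with $|\nabla\sqrt\rho|\leq|\nabla\Psi|$, it shows that every ground-state density of an atom or molecule satisfies $\rho\in H^2(\R^3)$ and $\sqrt\rho\in H^1(\R^3)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:zero}(ii)]
\emph{Step 1: approximation on large tori.} Fix $\chi\in C_c^\infty((-\frac12,\frac12)^3)$ with $0\leq\chi\leq1$ and $\chi=1$ near the origin. Identify the cube $[-\ell/2,\ell/2)^3$ with the torus of side $\ell$ and put
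\[
\rho_\ell(x)=c_\ell\bigl(\chi(x/\ell)^2\rho(x)+\ell^{-4}\bigr),
\]
where $c_\ell\to1$ normalizes the integral to $N$. This is a strictly positive $H^2$ density on the torus, and $\|\nabla\sqrt{\rho_\ell}\|_2\leq C$ for large $\ell$. Extended by zero, $\rho_\ell$ converges to $\rho$ in $L^1(\R^3)$ and in $H^2$ of every ball. As the interaction we use the periodic extension of $w$ from the cube. Hardy's inequality gives
\begin{equation}\label{eq:Hardy}
\|W\Theta\|^2\leq C\langle\Theta,(1+T)\Theta\rangle
\end{equation}
uniformly in $\ell$, so $C_w$ is uniform as well. Let $v_\ell$ represent $\rho_\ell$ at inverse temperature $\beta_\ell$, with the normalization~\eqref{eq:gauge} and Gibbs state $\Gamma_\ell$. By Lemma~\ref{lem:apriori}(ii) at fixed $\ell$, we can choose $\beta_\ell\geq\ell$ so large that
\[
\sum_k\lambda_kE_k^2\leq1,\qquad\beta_\ell^{-1}\log\Tr\e^{-\beta_\ell T/4}\leq1 .
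\]

\emph{Step 2: uniform bounds.} We go through the proof of Lemma~\ref{lem:apriori} for large $\ell$. Lemma~\ref{lem:Fbound} and Eq.~\eqref{eq:Flower} give $\Tr\{T\Gamma_\ell\}\leq C$. For a fixed real $f\in C_c^\infty(O)$, the number $\delta$ in part (iii) can be chosen independently of $\ell$, so $\langle f,h_{v_\ell}f\rangle\leq C_f$. In part (iv) we take $D_1,D_2\subset O$ and functions $\chi_i$ that are constant outside a fixed ball. Then $h_{v_\ell}\geq-\Lambda$ with $\Lambda$ independent of $\ell$. By Eqs.~\eqref{eq:gradu}, \eqref{eq:g}, and \eqref{eq:Hardy}, $\int\rho_\ell(|\nabla u|^2+|g|^2)\leq C$. Lemma~\ref{lem:Bochner} with $\eta\in C_c^\infty(O)$ now shows that $v_\ell=B(\rho_\ell)+q_{v_\ell}$ is bounded in $L^2_{\mathrm{loc}}(O)$. We pass to a subsequence with $v_\ell\rightharpoonup v$ in $L^2_{\mathrm{loc}}(O)$.

\emph{Step 3: the limiting state.} Regard $\Gamma_\ell$ as a state on $\R^3$, and let $\chi_R^{(N)}=\prod_j\chi(x_j/R)$. For fixed $R$ and $\ell\geq R$, the operators $\chi_R^{(N)}\Gamma_\ell\chi_R^{(N)}$ have bounded kinetic energy and a fixed compact support, so they are precompact in trace norm. Since $\rho_\ell\to\rho$ in $L^1$, they approximate $\Gamma_\ell$ in trace norm as $R\to\infty$, uniformly in $\ell$. A subsequence of $\Gamma_\ell$ therefore converges to a density matrix $\Gamma$ with density $\rho$. By lower semicontinuity of the kinetic energy, its eigenvectors with non-zero eigenvalue lie in $H^1_{\mathrm{loc}}$. As before, Eq.~\eqref{eq:zero} holds for all smooth antisymmetric $\Theta$ with compact support in $O^N$.

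\emph{Step 4: the ground-state property.} Let $\mathcal E$ be the quadratic form of $H_v$. It is continuous in the $H^1$ norm on functions supported in a fixed compact subset of $O^N$. All antisymmetric $H^1$ functions with compact support in $O^N$ therefore belong to the form domain of the Friedrichs extension. Let $\Theta_0$ be a normalized eigenvector of $\Gamma$ with eigenvalue $\lambda>0$. Then $\rho_{\Theta_0}\leq\rho/\lambda$, and by Eq.~\eqref{eq:zero} it solves $H_v\Theta_0=0$ weakly on $O^N$.

Take a smooth function $0\leq\theta\leq1$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Put $\zeta_R(x)=\chi(x/R)\,\theta(R\sqrt{\rho(x)})$ and $Z_R=\prod_j\zeta_R(x_j)$. The function $\zeta_R\in W^{1,4}$ has compact support in $O$, so multiplication by $Z_R$ preserves $H^1$ by Eq.~\eqref{eq:sobolev}. Moreover, $Z_R\Theta_0\to\Theta_0$ in $L^2$ and
\[
\lambda\|\Theta_0\nabla Z_R\|^2\leq\int\rho|\nabla\zeta_R|^2\leq\frac C{R^2}+C\int_{\{1\leq R\sqrt\rho\leq2\}}|\nabla\sqrt\rho|^2\longrightarrow0 .
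\]
For $Z=Z_R$ or $Z=Z_R-Z_{R'}$, testing the equation with $Z^2\Theta_0$ gives $\mathcal E(Z\Theta_0)=\frac12\|\Theta_0\nabla Z\|^2$. Hence $Z_R\Theta_0$ is Cauchy in the form norm and its energy tends to zero. So $\Theta_0$ lies in the form domain of the non-negative Friedrichs extension and has energy zero. It is therefore a ground state.
\end{proof}

\section{Summary and outlook}\label{sec:summary}

All ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorems~\ref{th:closed-low} and \ref{th:closed-high} give $\range=\vrepset$ under the assumption~\eqref{eq:w}. Part (i) is then Theorem~\ref{th:open}, and part (iii) is Theorem~\ref{th:diff}. The first claim of part (ii) is contained in Proposition~\ref{prop:regularity}. For the second, let $r>d/2$ and apply part (i) with an exponent $p>d$ such that $1/p>1/r-1/d$. Then $L^r\subset W^{-1,p}$ and $W^{2,r}\subset W^{1,p}$. Since $\Delta\sqrt{\rho_v}=2(v-q_v)\sqrt{\rho_v}$ with $q_v$ bounded, $v\in L^r$ is equivalent to $\sqrt{\rho_v}\in W^{2,r}$. For $r>d/2$ and a strictly positive density, this is equivalent to $\rho_v\in W^{2,r}$.
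\end{proof}

The one-dimensional picture of Ref.~\cite{Sutter2025} thus persists in every dimension. Within the Sobolev spaces considered, strict positivity is the only condition for $v$-representability, and the potential has exactly two derivatives less than the density. All its unbounded or distributional parts are carried by the explicit term $\Delta\sqrt\rho/(2\sqrt\rho)$. This confirms the expectation in Ref.~\cite{Sutter2025} that distributional potentials remain necessary in higher dimensions, and it shows that they occur precisely when $\Delta\sqrt\rho$ is not a function.

In one dimension, Ref.~\cite{Sutter2025} allows any operator $W$ that satisfies the KLMN condition. Theorem~\ref{th:main} is false in that generality. Take $W=\sum_jv_0(x_j)$, where $v_0$ equals $|x|^{-2}|\log|x||^{-3}$ near the origin and is bounded elsewhere. This potential is in the Kato class and hence infinitesimally form bounded. The constant density is represented by $-v_0$, and the proof of Proposition~\ref{prop:Mermin} shows that no other infinitesimally form-bounded potential represents it, up to a constant. But testing with bump functions of small radius shows that $v_0\notin W^{-1,p}$ for every $p>d$.

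We do not claim that Eq.~\eqref{eq:w} is optimal. The natural condition on a pair interaction would be $w\in L^r$ for some $r>d/2$, which would also cover the interaction $1/|x|$ in two dimensions, and our proofs do not reach it. The grand canonical ensemble is not treated here either. At zero temperature we have proved existence only, and only for ensembles. On $\R^3$ it remains to determine how the potential of Theorem~\ref{th:zero}(ii) behaves at infinity and near zeros of the density. In view of Ref.~\cite{OpenAI}, it cannot always lie in $L^{3/2}+L^\infty$, even for molecular densities.

\appendix
\section{Proof of Proposition~\ref{prop:regularity}}

Let $\phi$ and $\epsilon$ be as in Lemma~\ref{lem:ground}, and put $L=L_{\phi^2}$, $b_\phi=\nabla\log\phi$, and $\Phi=\phi^{\otimes N}$. In Steps 1 and 2, all constants are uniform for $v$ in a bounded set.

\emph{Step 1: bounded eigenfunctions.} By Eq.~\eqref{eq:gsr}, $\Phi^{-1}(H_v-N\epsilon)\Phi=\mathbf L+W$ with $\mathbf L=\sum_jL^{(j)}=L_{\Phi^2}$, acting on each spin component. We use Khas'minskii's argument~\cite[Sec.~B.1]{Simon}. For $d\leq3$ and $s\leq1$, Theorem~\ref{th:elliptic}(iii) in the variable $x_i$ gives $\|\e^{-s\mathbf L}|w(x_i-x_j)|\|_\infty\leq Cs^{-d/4}\|w\|_2$. So in both cases of Eq.~\eqref{eq:w},
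\[
\kappa(t):=\int_0^t\bigl\|\e^{-s\mathbf L}|W|\bigr\|_\infty\dd s\leq Ct^{1/4}\qquad(t\leq1).
\]
The $n$-th term of the Dyson series has norm at most $\kappa(t)^n$ on $L^\infty$. For small $t$ this gives
\begin{equation}\label{eq:Khas}
\|\e^{-t(\mathbf L+W)}-\e^{-t\mathbf L}\|_{\infty\to\infty}\leq Ct^{1/4},
\end{equation}
and the same holds with $2W$ in place of $W$. The Cauchy--Schwarz inequality in the Trotter formula yields
\[
|\e^{-t(\mathbf L+W)}f|^2\leq\bigl(\e^{-t(\mathbf L+2W)}1\bigr)\bigl(\e^{-t\mathbf L}|f|^2\bigr)\leq Ct^{-dN/2}\|f\|_2^2 .
\]
For unbounded $w$, these bounds are first derived for truncations of $w$ and then pass to the limit by norm-resolvent convergence. Taking $t$ to be a small multiple of $(1+|E_k|)^{-1}$, we obtain $\|\Psi_k\|_\infty\leq C(1+|E_k|)^{dN/4}$.

\emph{Step 2: regularity in the first variable.} The operator $A=\sum_{j\geq2}(h_v^{(j)}-\epsilon)$ is self-adjoint and non-negative on $\KS_0$. For $\mu\geq1$, the $\KS_0$-valued function $y_k(x)=\Psi_k(x)/\phi(x)$ solves
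\begin{equation}\label{eq:yk}
(L+A+\mu)y_k=f_k:=(E_k-N\epsilon+\mu-W)y_k .
\end{equation}
By Step 1 and $w\in L^2$, we have $\|f_k\|_\infty\leq C_\mu(1+|E_k|)^{1+dN/4}$. Here and below, Lebesgue and Sobolev norms are those of vector-valued functions of $x$. Consider
\[
G_\mu=(-\tfrac12\Delta+A+\mu)^{-1}=\int_0^\infty\e^{-\mu t}\e^{-tA}\e^{t\Delta/2}\dd t,\qquad\|y\|_*=\|y\|_\infty+\|\nabla y\|_\infty+\|A^{1/2}y\|_\infty .
\]
H\"older's inequality for the heat kernel and its gradient, together with $\|A^{1/2}\e^{-tA}\|\leq t^{-1/2}$, gives
\[
\|G_\mu f\|_*\leq C\|f\|_p\int_0^\infty\e^{-\mu t}\bigl(1+t^{-\frac12-\frac d{2p}}\bigr)\dd t .
\]
Since $p>d$, the integral is finite and tends to zero as $\mu\to\infty$. We fix $\mu$ so large that $y\mapsto G_\mu(f_k+b_\phi\cdot\nabla y)$ is a strict contraction for the complete norm $\|\cdot\|_*$. By the spectral theorem, $\|G_\mu f\|_{H^2}+\|AG_\mu f\|_2\leq C\|f\|_2$. The fixed point therefore lies in the domains of $L$ and $A$ and solves $(L+A+\mu)y=f_k$, so it equals $y_k$. Hence
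\begin{equation}\label{eq:ykbound}
\|y_k\|_*+\|y_k\|_{H^2}\leq C(1+|E_k|)^{1+dN/4}.
\end{equation}
All moments of the Gibbs weights are bounded, so $y=\Psi/\phi=(\sqrt{N\lambda_k}\,y_k)_k$ is bounded in $H^2(\T;\KS)\cap W^{1,\infty}(\T;\KS)$. In particular, $\rho_v=\phi^2|y|^2$ is bounded in $W^{1,p}$.

\emph{Step 3: strict positivity.} Let $\phi_1=\phi,\phi_2,\dots,\phi_N$ be the lowest orthonormal eigenfunctions of $h_v$, and let $\Xi=\phi_1\wedge\dots\wedge\phi_N$. The quotients $\phi_j/\phi$ are bounded by Theorem~\ref{th:elliptic}(iii), so $\Xi/\Phi$ is a bounded eigenfunction of $\mathbf L$. By Eq.~\eqref{eq:Khas}, the function $\Xi_t=\e^{-t(H_v-N\epsilon)}\Xi$ satisfies $\|(\Xi_t-\Xi)/\Phi\|_\infty\to0$ as $t\to0$. Since $N\|\Xi(x)\|_{\KS_0}^2=\sum_j|\phi_j(x)|^2\geq\phi(x)^2$, there is a $t>0$ with $\|\Xi_t(x)\|_{\KS_0}\geq c\phi(x)$ almost everywhere. By Eq.~\eqref{eq:ykbound},
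\[
\frac{\Xi_t(x)}{\phi(x)}=\sum_k\e^{-t(E_k-N\epsilon)}\langle\Psi_k,\Xi\rangle\,y_k(x)
\]
is a uniformly convergent series of continuous functions. The lower bound therefore holds at every point, and the $y_k$ have no common zero. Hence $\rho_v\in\vrepset$, and both $s=|y|$ and $u=y/s$ belong to $H^2\cap W^{1,\infty}$.

\emph{Step 4: the remainder of the potential.} From $\sqrt{\rho_v}=\phi s$ and Eq.~\eqref{eq:BL} we find $B(\rho_v)=B(\phi^2)-Ls/s$, that is, $q_v=\epsilon+Ls/s$. Applying $L$ to $s^2=|y|^2$ gives
\[
s\,Ls=(y,Ly)-\tfrac12|\nabla y|^2+\tfrac12|\nabla s|^2 .
\]
The two gradient terms are bounded by Step 2. By Eq.~\eqref{eq:yk}, the remaining term is
\[
(y,Ly)=N\sum_k\lambda_k\Bigl(\langle y_k,(E_k-N\epsilon-W)y_k\rangle_{\KS_0}-\|A^{1/2}y_k\|_{\KS_0}^2\Bigr),
\]
which is bounded by Eq.~\eqref{eq:ykbound} and the bound on $f_k$. Thus $\|q_v\|_\infty\leq C(1+1/\min\rho_v)$, with $C$ uniform for $v$ in bounded sets.\hfill$\square$

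\end{document}
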